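\documentclass[11pt,a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sg}{\mathsf g}
\newcommand{\sr}{\mathsf r}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The local picture of random walk on discrete cylinders\\ with arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Windisch proved, under ten assumptions on the finite weighted graphs $G_N$, that the trace of random walk on $G_N\times\Z$ at times of order $|G_N|^2$ converges near given points to random interlacements whose levels are Brownian local times. We determine exactly when this conclusion holds. For bounded weights the criterion is a single integral test, which can be stated with the heat kernel or with effective resistances. For unweighted bases of bounded degree it holds as soon as the balls around the given points grow like $r(\log r)^{2+\epsilon}$, and the exponent $2$ is optimal. For vertex-transitive bases it is equivalent to $\operatorname{diam}(G_N)=o(|G_N|/\log|G_N|)$. When the criterion fails, every limit is still a mixture of random interlacements. We compute the law of the levels, and for one point and regular bases we list all laws that occur.
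\end{abstract}

\section{Introduction}

Sznitman \cite{S09} showed that simple random walk on $(\Z/N\Z)^d\times\Z$, $d\ge2$, run for a time of order $N^{2d}$, leaves near any given point a trace that converges to the random interlacement of \cite{S10}, at a level given by a Brownian local time. Windisch \cite{W} extended this result to cylinders $G_N\times\Z$ over weighted graphs satisfying ten assumptions. In this article we find a necessary and sufficient condition for his conclusion, and we describe the local limits when the condition fails.

\medskip
The setting is that of \cite{W}. Let $G=G_N$, $N\geq1$, be finite connected graphs with symmetric weights $w_{y,y'}$, positive exactly on the edges. Put $n=|G_N|$, $w_y=\sum_{y'}w_{y,y'}$ and $w(G)=\sum_yw_y$. In $G\times\Z$, horizontal edges keep their weights and vertical edges have weight $1/2$, so that $w_x=1+w_y$ for $x=(y,z)$. Under $P$, $(X_i)_{i\ge0}$ is the Markov chain with transition probabilities $w_{x,x'}/w_x$, started from the uniform law $\nu$ on $G\times\{0\}$. We are given points $x_m=(y_m,z_m)$, $1\le m\le M$, depending on $N$, and infinite connected rooted weighted graphs $(\G_m,o_m)$. Throughout the article we assume that, as $N\to\infty$,
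\begin{align}
&w(G)/n\to\beta\in(0,\infty),\qquad z_m/n\to v_m\in\mathbb R,\qquad d(x_m,x_{m'})\to\infty\text{ for }m\ne m',\label{s1}\\
&\text{for some $r_N\to\infty$ there are weight-preserving bijections}\label{s2}\\
&\phi_m:B(y_m,r_N)\to B(o_m,r_N)\subset\G_m\text{ with }\phi_m(y_m)=o_m.\nonumber
\end{align}
These assumptions only define the objects that appear in the limit. We write $b=1+\beta$ and $b_N=1+w(G)/n$. A fixed vertex $(\mathtt y,z)$ of $\G_m\times\Z$ is identified, for large $N$, with the vertex $(\phi_m^{-1}(\mathtt y),z_m+z)$, and we say that it lies in \emph{window $m$}.

Let $\N_t(x)$ be the number of $i\le t$ with $X_i=x$, and let $L^z_t=\sum_y\N_t(y,z)$. The restriction of $\N_t$ to window $m$ is denoted by $\N^m_t$, and $\omega^m_t=\one\{\N^m_t=0\}$ is the vacant configuration there. Fields are given the product topology.

If $\G_m\times\Z$ is transient, $\mathbb Q^m_u$ is the law of the numbers of visits of the random interlacement at level $u$ on this graph \cite{T}. A finite set $A$ is vacant with probability $e^{-u\operatorname{cap}(A)}$, where $\operatorname{cap}(A)=\sum_{x\in A}w_xP_x[\text{no return to }A]$. In all cases $\mathbb Q^m_0$ is the law of the zero field. Finally, $L(v,t)$ is the jointly continuous local time of a standard Brownian motion. The conclusion of \cite[Theorem 1.1]{W} is the following statement.
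\begin{quote}
(W) The graphs $\G_m\times\Z$ are transient, and for every $\alpha>0$ the vector $(\omega^m_{\alpha n^2},L^{z_m}_{\alpha n^2}/n)_{m}$ converges in law to $(\omega_m,bU_m)_m$. Here $U_m=L(v_m,\alpha/b)$ and, given $(U_m)_m$, the $\omega_m$ are independent vacant sets of random interlacements on $\G_m\times\Z$ at levels $U_m$.
\end{quote}

To state our criterion, let $q_t(y,y')$ be the transition probabilities of the continuous-time walk on $G$ with jump rates $w_{y,y'}$. Let $R$ denote effective resistance in $G$, with $R(y,\emptyset)=\infty$, and put
\[
S_m(u)=\min\{|A|:\ y_m\in A\subseteq G,\ R(y_m,G\setminus A)\ge u\},\qquad \pi_N(y)=\frac{1+w_y}{nb_N}.
\]
Consider the conditions
\begin{align}
&\lim_{K\to\infty}\limsup_N\int_K^{n^2}\Bigl(q_t(y_m,y_m)-\frac1n\Bigr)\frac{dt}{\sqrt t}=0,\tag{T}\\
&\lim_{K\to\infty}\limsup_N\int_K^{n}\Bigl(\frac1{\sqrt{S_m(u)}}-\frac1{\sqrt n}\Bigr)\frac{du}{\sqrt u}=0,\tag{R}\\
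&\text{there are probabilities $\mu_N$ on $G$ with $\textstyle\sum_y|\mu_N(y)-\pi_N(y)|\to0$ and}\tag{H}\\
&\qquad\int_0^{n^2}\Bigl(\sum_{y,y'}\mu_N(y)\mu_N(y')q_t(y,y')-\frac1n\Bigr)\frac{dt}{\sqrt{1+t}}\to0.\nonumber
\end{align}
We call the weights \emph{uniformly integrable} if $\sup_Nn^{-1}\sum_yw_y\one\{w_y>K\}\to0$ as $K\to\infty$. This holds if they are bounded, as is assumed in \cite{W}.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(i)] \textup{(W)} holds;
\item[(ii)] \textup{(T)} holds for every $m$, and \textup{(H)} holds;
\item[(iii)] \textup{(R)} holds for every $m$, and \textup{(H)} holds.
\end{enumerate}
In that case the fields $\N^m_{\alpha n^2}$ also converge jointly with the local times, and their conditional law in the limit is $\prod_m\mathbb Q^m_{U_m}$. If the weights are uniformly integrable, \textup{(H)} can be omitted from \textup{(ii)} and \textup{(iii)}.
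\end{theorem}

Thus the spectral gap assumption (A2) of \cite{W}, and the five assumptions (A6)--(A10) on auxiliary neighborhoods and auxiliary limit graphs, are replaced by one exact test at each point. For unweighted bases of bounded degree we deduce in Section \ref{ex} that:
\begin{itemize}
\item (W) holds if the balls around each $y_m$ grow at least like a function $\mathsf f$ with $\int^\infty dr/\sqrt{r\mathsf f(r)}<\infty$, and this integral test is sharp;
\item for vertex-transitive bases, (W) holds if and only if $\operatorname{diam}(G)=o(n/\log n)$.
\end{itemize}
In particular, transience of $\G_m\times\Z$ does not imply (W). The next theorem shows that only the law of the levels can go wrong. It needs nothing beyond \eqref{s1} and \eqref{s2}.

\begin{theorem}\label{mix}
Every subsequence has a further subsequence along which, for every $\alpha>0$, the vector $(\N^m_{\alpha n^2},L^{z_m}_{\alpha n^2}/n)_m$ converges in law to some $(\N_m,\Lambda_m)_m$. The limit can be realized together with non-negative variables $U_m=U_m(\alpha)$ so that, given $(U_m,\Lambda_m)_m$, the fields $\N_m$ have law $\prod_m\mathbb Q^m_{U_m}$. If $\G_m\times\Z$ is recurrent, then $U_m=0$. The law of $(U_m)_m$ is given by \eqref{levels} below.
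\end{theorem}

The levels take a simple form if the spectral gap $\lambda_1$ of $q_t$ is much larger than $n^{-2}$.

\begin{theorem}\label{gap}
Assume that $n^2\lambda_1\to\infty$ and that the weights are uniformly integrable. Along the subsequence of Theorem \ref{mix}, let the set $\M$ and the positive semidefinite matrix $\rho$ be defined by \eqref{rho}. Then $(\Lambda_m)_m$ has the law of $(bL(v_m,\alpha/b))_m$, we have $U_m=0$ for $m\notin\M$, and for $\kappa\in\mathbb R_+^\M$,
\[
E\Bigl[e^{-\sum_{m\in\M}\kappa_mU_m}\Bigm|\Lambda\Bigr]=\exp\Bigl\{-\sum_{m\in\M}\frac{\Lambda_m}b\bigl((I+\operatorname{diag}(\kappa)\rho)^{-1}\kappa\bigr)_m\Bigr\}.
\]
\end{theorem}

For $M=1$ and $\rho>0$, the level is therefore a sum of a Poisson$(L(v_1,\alpha/b)/\rho)$ number of independent exponential variables of mean $\rho$. Thin tori realize every value of $\rho$. Without the gap assumption further laws appear, and Theorem \ref{all} lists them for $M=1$ and regular bases.

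\begin{remark}
For tori as bases, the results of \cite{S09} have been strengthened to couplings in large boxes, see \cite{S09b,LLW}. We consider fixed windows only. For general bases we know of no result beyond \cite{W}. Dereich \cite{D} obtains interlacement limits for walks on finite graphs under a mixing assumption and a strengthened form of local convergence. Condition (T) is a cylinder analogue of the uniform local transience that Berestycki, Hermon and Teyssier \cite{BHT} use for cover times of transitive graphs, where they also find a sharp diameter condition. Tori of logarithmic thickness appear as a critical case in \cite{DDMP}.
\end{remark}

We now comment on the proofs. From \cite{W} we take the passage to continuous time, which makes the two components of the walk independent. We do not use the excursion decomposition of \cite{S09,W}, since it requires the base to mix between excursions. Instead we stop the walk at an independent exponential time, so that its Laplace functional is expressed through a killed Green function. Sznitman \cite[Section 2]{S12} used such a computation to approximate interlacements by finite wired graphs.

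The main observation is that, in each window, the killed Green function converges to the Green function of $\G_m\times\Z$ plus a \emph{constant}. This holds because $\G_m\times\Z$ carries no non-constant harmonic function of finite energy, a fact going back to Thomassen (see \cite[Chapter 9]{LP}). Adding constants to the Green function amounts to randomizing the levels. The constant eigenfunction of $G$ produces the Brownian local time, and (T) says that the other low eigenfunctions contribute nothing. Condition (H) governs the return to discrete time.

\medskip
Section \ref{not} fixes notation and compares the three conditions. Section \ref{green} computes the limit of the Laplace functional, and Section \ref{secmix} deduces Theorem \ref{mix}. The levels are identified in continuous time in Section \ref{cont}. Section \ref{jump} treats the jump process, and Section \ref{disc} completes the proofs of Theorems \ref{main} and \ref{gap}. Section \ref{ex} contains the examples.

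Positive constants $c,c'$ may change from line to line and do not depend on $N$. We write $\asymp$ for two-sided bounds with such constants.

\section{Notation and hypotheses}\label{not}

Inner products refer to counting measure. On any weighted graph, the Laplacian maps $f$ to $\sum_{y'}w_{y,y'}(f(y)-f(y'))$, and the energy of $f$ is $\D(f)=\frac12\sum_{y,y'}w_{y,y'}(f(y)-f(y'))^2$. We write $\Delta$, $\Delta_\Z$ and $\cL$ for the Laplacians of $G$, $\Z$ and $G\times\Z$. The eigenvalues of $\Delta$ are $0=\lambda_0<\lambda_1\le\dots$, with orthonormal eigenfunctions $\varphi_k$.

Let $\sX=(\sY,\sZ)$ be the process with generator $-\cL$ and initial law $\nu$. Its components are independent, $\sY$ is stationary, and its jump chain is $X$. Let $\mathsf H_x$ be its hitting time of $x$. Up to time $t$, it makes $\eta_t$ jumps, spends time $\ell_t(x)$ at $x$, and spends time $\sL^z_t$ at height $z$.

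The function $p_t(z)=P[\sZ_t=z]$ satisfies $p_t(z)\le p_t(0)\asymp(1+t)^{-1/2}$. For $\lambda>0$ and $\cosh\gamma=1+\lambda$, $\gamma>0$,
\[
F_z(\lambda):=\int_0^\infty e^{-\lambda t}p_t(z)\,dt=\frac1\pi\int_0^\pi\frac{\cos(z\xi)\,d\xi}{\lambda+1-\cos\xi}=\frac{e^{-\gamma|z|}}{\sqrt{\lambda(\lambda+2)}}.
\]
In particular,
\begin{equation}\label{F}
F_z(\lambda)\le(2\lambda)^{-1/2},\qquad n^{-1}F_z(s/n^2)\to e^{-|v|\sqrt{2s}}/\sqrt{2s}\quad\text{if }z/n\to v,
\end{equation}
locally uniformly in $s>0$. We also recall that, for an independent exponential time $\mathbf e$ of rate $s$,
\begin{equation}\label{BM}
\begin{array}{l}L(v,\mathbf e)>0\text{ with probability }e^{-|v|\sqrt{2s}},\text{ and on this event}\\ L(v,\mathbf e)\text{ is exponential with mean }1/\sqrt{2s}.\end{array}
\end{equation}
The kernel $g^*=(\cL+n^{-2})^{-1}$ splits, for $x=(y,z)$ and $x'=(y',z')$, as
\begin{equation}\label{split}
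g^*(x,x')=n^{-1}F_{z-z'}(n^{-2})+\hat g(x,x'),\qquad \hat g(x,x')=\sum_{k\ge1}\varphi_k(y)\varphi_k(y')F_{z-z'}(\lambda_k+n^{-2}).
\end{equation}
For a probability $\mu$ on $G$ we set $\hat g(\mu)=\sum_{k\ge1}\langle\mu,\varphi_k\rangle^2F_0(\lambda_k+n^{-2})$. For non-increasing $\phi\ge0$ and $0\le K\le n^2/2$ we have
\begin{equation}\label{mono}
\int_K^\infty e^{-t/n^2}\phi(t)\,dt\asymp\int_K^{n^2}\phi(t)\,dt.
\end{equation}
Hence the integral in (H) is comparable to $\hat g(\mu_N)$.

Let $g^m(x,x')$ be the expected number of visits to $x'$ of the walk on $\G_m\times\Z$ started at $x$, divided by $w_{x'}$. Put $\sg_m=g^m((o_m,0),(o_m,0))\in(0,\infty]$. If $q^m_t$ is the return probability to $o_m$ of the minimal continuous-time walk on $\G_m$, then
\begin{equation}\label{gm}
g^m((o_m,0),(o_m,z))=\int_0^\infty q^m_t\,p_t(z)\,dt.
\end{equation}

For the rest of this section fix $m$, and write $y=y_m$, $S=S_m$ and
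\begin{align*}
&\bar q_t=q_t(y,y)-\frac1n,\qquad \chi(u)=(uS(u))^{-1/2},\\
&\sr(\lambda)=(\Delta+\lambda)^{-1}(y,y),\qquad\bar\sr(\lambda)=\sr(\lambda)-\frac1{n\lambda}=\sum_{k\ge1}\frac{\varphi_k(y)^2}{\lambda+\lambda_k}.
\end{align*}

\begin{lemma}\label{Tg}
We have $\sr(\lambda)\to\int_0^\infty e^{-\lambda t}q^m_t\,dt$ for $\lambda>0$, and $\liminf_N\hat g(x_m,x_m)\ge\sg_m$. Condition \textup{(T)} holds if and only if $\sg_m<\infty$ and $\hat g(x_m,x_m)\to\sg_m$.
\end{lemma}

\begin{proof}
The function $(\Delta+\lambda)^{-1}(\cdot,y)$ is non-negative with sum $1/\lambda$. Any pointwise subsequential limit on $\G_m$ is therefore summable and solves the resolvent equation with source $\one_{o_m}$. The same is true of the minimal resolvent of $\G_m$. Their difference vanishes at infinity, so it is zero by the maximum principle. This proves the first claim.

By the continuity theorem for Laplace transforms, $\bar q_t\,dt\to q^m_t\,dt$ on bounded intervals. Now $\hat g(x_m,x_m)=\int_0^\infty e^{-t/n^2}\bar q_tp_t(0)\,dt$. The part over $[0,K]$ converges to $\int_0^Kq^m_tp_t(0)\,dt$, which increases to $\sg_m$ as $K\to\infty$. By \eqref{mono}, the remainder is comparable to the integral in (T). The other claims follow.
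\end{proof}

To compare (T) and (R), we split each of them in two:
\begin{align*}
&\text{(a)}\ \ \lim_K\limsup_N\int_{K/n}^{1/K}\sr(\xi^2)\,d\xi=0,&&\text{(b)}\ \ \bar\sr(n^{-2})=o(n),\\
&\text{(a$'$)}\ \lim_K\limsup_N\int_K^{n/K}\chi(u)\,du=0,&&\text{(b$'$)}\ S(\epsilon n)/n\to1\text{ for all }\epsilon>0.
\end{align*}

\begin{lemma}\label{TR}
\textup{(T)} is equivalent to \textup{(a)} and \textup{(b)}, and \textup{(R)} is equivalent to \textup{(a$'$)} and \textup{(b$'$)}. Moreover \textup{(a)}$\,\Leftrightarrow\,$\textup{(a$'$)} and \textup{(b)}$\,\Leftrightarrow\,$\textup{(b$'$)}. In particular \textup{(T)}$\,\Leftrightarrow\,$\textup{(R)}.
\end{lemma}

\begin{proof}
By \eqref{mono},
\[
I(\delta):=\int_0^\delta\bar\sr(\xi^2+n^{-2})\,d\xi\asymp\int_0^{n^2}\bar q_t\,(\delta\wedge t^{-1/2})\,dt.
\]
The right side lies between $\int_{\delta^{-2}}^{n^2}\bar q_tt^{-1/2}dt$ and $\delta K+\int_K^{n^2}\bar q_tt^{-1/2}dt$. So (T) is equivalent to $\lim_K\limsup_NI(1/K)=0$. Note that $\bar\sr(\lambda)$ decreases and $\lambda\bar\sr(\lambda)$ increases. The part of $I(1/K)$ over $[0,K/n]$ thus lies between $\bar\sr(n^{-2})/(2n)$ and $K\bar\sr(n^{-2})/n$. The remainder is comparable to $\int_{K/n}^{1/K}\bar\sr(\xi^2)d\xi$, which differs from the integral in (a) by at most $1/K$. This proves the first equivalence.

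The part of the integral in (R) over $[K,n/K]$ differs from the integral in (a$'$) by at most $2/\sqrt K$. The remainder is $\int_{1/K}^1(\sqrt{n/S(\epsilon n)}-1)\epsilon^{-1/2}d\epsilon$. Since $S$ is non-decreasing and at most $n$, the second equivalence follows.

Next recall that
\begin{equation}\label{var}
1/\sr(\lambda)=\min\{\D(f)+\lambda\|f\|^2:\ f(y)=1\}.
\end{equation}
The Dirichlet principle gives, for $u,\epsilon>0$ and any function $f$,
\begin{equation}\label{dir}
1/\sr(\lambda)\le1/u+\lambda S(u),\qquad \bigl|\{|f-f(y)|<\epsilon\}\bigr|\ge S(\epsilon^2/\D(f)).
\end{equation}
For the first bound, insert in \eqref{var} the equilibrium potential of a set attaining $S(u)$. For the second, use the test function $(1-|f-f(y)|/\epsilon)_+$.

By the monotonicity of $\bar\sr$ noted above, (b) holds if and only if $n/\sr(s/n^2)\to s$ for all $s>0$. In that case \eqref{dir} gives $s\le1/\epsilon+s\liminf_NS(\epsilon n)/n$, and $s\to\infty$ yields (b$'$). Conversely, assume (b$'$). The minimizer in \eqref{var} for $\lambda=n^{-2}$ has $\D(f)\le1/n$. By \eqref{dir} it exceeds $1-\epsilon$ on $n-o(n)$ vertices. Hence $n/\sr(n^{-2})\to1$, which is (b).

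Finally, \eqref{dir}, applied with $\epsilon=1/2$ to the minimizer in \eqref{var}, shows that
\[
\sr(\xi^2)\ge4u\ \Longrightarrow\ \xi\le\chi(u)\ \Longrightarrow\ \sr(\xi^2)\ge u/2.
\]
Assume (a$'$) and let $K'$ be large. As $\chi$ decreases, $\chi(n/K')\le2K'/n$ for large $N$. Insert $\sr(\xi^2)\le4\int_0^\infty\one\{\xi\le\chi(u)\}du$ and apply Fubini's theorem. For $K>2K'$ this gives
\[
\int_{K/n}^{1/K}\sr(\xi^2)\,d\xi\le\frac{4K'}K+4\int_{K'}^{n/K'}\chi(u)\,du,
\]
and (a) follows. In the other direction use $\chi(u)\le\int_0^\infty\one\{u\le2\sr(\xi^2)\}d\xi$ and $\sr(\xi^2)\le\xi^{-2}$. For $K>2K'^2$ we get
\[
\int_K^{n/K}\chi(u)\,du\le\frac{K'}K+2\int_{K'/n}^{1/K'}\sr(\xi^2)\,d\xi,
\]
so (a) implies (a$'$).
\end{proof}

\begin{lemma}\label{UI}
Let the weights be uniformly integrable. If \textup{(T)} holds for some $m$, or if $n^2\lambda_1\to\infty$, then \textup{(H)} holds.
\end{lemma}

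\begin{proof}
For $K\ge1$ let $\mu^K$ be the probability proportional to $(1+w_\cdot)\wedge K$. Then $\sup_N\|\mu^K-\pi_N\|_1\to0$ as $K\to\infty$. By a diagonal argument it suffices to show that $\hat g(\mu^K)\to0$ for fixed $K$.

Put $f=n\mu^K-1$ and $\tilde f=n^{-2}(\Delta+n^{-2})^{-1}f$. Both functions have sum zero and are bounded by $K$. By \eqref{F} and the Cauchy--Schwarz inequality,
\[
\hat g(\mu^K)\le n^{-2}\langle f,(\Delta+n^{-2})^{-1/2}f\rangle\le K\bigl(n^{-1}\langle f,\tilde f\rangle\bigr)^{1/2}.
\]
We have $n^{-1}\langle f,\tilde f\rangle\le K^2/(1+n^2\lambda_1)$, which settles the second case. In the first case, note that $\D(\tilde f)\le n^{-2}\langle f,\tilde f\rangle\le K^2/n$. By \eqref{dir} and (b$'$), for each $\epsilon>0$ the function $\tilde f$ is within $\epsilon$ of $\tilde f(y_m)$ on $n-o(n)$ vertices. Since it is bounded and has sum zero, $n^{-1}\|\tilde f\|_1\to0$.
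\end{proof}

\section{Auxiliary results on Green functions}\label{green}

In this section and the next two we pass to a subsequence along which the following holds. There is a set $\M\subseteq\{1,\dots,M\}$ such that $\hat g(x_m,x_m)\to\infty$ for $m\notin\M$, and the finite limits
\begin{equation}\label{rho}
\rho_{m,m'}=\lim_N\hat g(x_m,x_{m'})-\one_{\{m=m'\}}\sg_m,\qquad m,m'\in\M,
\end{equation}
exist. This is possible because $\hat g$ is positive semidefinite. By Lemma \ref{Tg}, $\G_m\times\Z$ is transient for $m\in\M$.

\begin{lemma}\label{mom}
For all $x,z$ and $-1\le t\le t'$,
\begin{equation}\label{m1}
E[\N_{t'}(x)-\N_t(x)]\le cw_x\sqrt{1+t'-t}/n,\qquad E[L^z_{t'}-L^z_t]\le c\sqrt{1+t'-t}.
\end{equation}
For $x=(y,z)$ and $0\le t\le t'$,
\begin{equation}\label{m2}
nE[\ell_{t'}(x)-\ell_t(x)]=E[\sL^z_{t'}-\sL^z_t]\le c\sqrt{t'-t}.
\end{equation}
If $x$ lies in a window $m\in\M$, then $g^*(x,x)$ is bounded in $N$. If it lies in a window $m\notin\M$, then $P[\N_{\alpha n^2}(x)>0]\to0$.
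\end{lemma}

\begin{proof}
By reversibility, $P[X_i=x]=n^{-1}w_xE_x[\one\{X_i\in G\times\{0\}\}/w_{X_i}]$. The last expectation is the probability that $X_i$ has height $0$ and the next step is vertical. The vertical steps form a simple random walk. So among $j$ consecutive steps, the expected number of such steps is at most $c\sqrt j$. This gives the first bound in \eqref{m1}, and the second follows by summing over a layer. For \eqref{m2}, use the stationarity of $\sY$ and the bound on $p_t$.

Since $g^*(x,x)=\sup\{f(x)^2:\D(f)+n^{-2}\|f\|^2\le1\}$, the square roots of $g^*(x,x)$ and $g^*(x',x')$ differ by at most $w_{x,x'}^{-1/2}$ for neighbors $x,x'$. Hence $g^*(x,x)$ is bounded in the windows of $\M$ and diverges in the others. By the strong Markov property,
\begin{equation}\label{hit}
E[e^{-\mathsf H_x/n^2}]=\frac{(g^*\nu)(x)}{g^*(x,x)}=\frac{n^{-1}F_z(n^{-2})}{g^*(x,x)}.
\end{equation}
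The last claim follows, because $\sZ$ alone makes more than $\alpha n^2$ jumps by time $2\alpha n^2$ with probability tending to $1$.
\end{proof}

For positive semidefinite matrices $V$ and $\Sigma$, put
\[
[V;\Sigma]=(I+V\Sigma)^{-1}V=V^{1/2}(I+V^{1/2}\Sigma V^{1/2})^{-1}V^{1/2}.
\]
Non-negative functions in the first argument stand for diagonal matrices. If $\Gamma$ is also positive semidefinite and $\Pi$ is a rectangular matrix, then
\begin{equation}\label{wood}
\Pi^T[V;\Sigma+\Pi\Gamma\Pi^T]\Pi=\bigl[\Pi^T[V;\Sigma]\Pi;\Gamma\bigr].
\end{equation}
Indeed, $Y=[V;\Sigma+\Pi\Gamma\Pi^T]\Pi$ satisfies $Y+[V;\Sigma]\Pi\Gamma\Pi^TY=[V;\Sigma]\Pi$, and we multiply this on the left by $\Pi^T$.

For $m\in\M$ and a finitely supported $V\ge0$ on window $m$, let $\kappa_m(V)=\langle1,[V;g^m]1\rangle$. Then
\begin{equation}\label{RI}
\int\prod_x(1+V(x)/w_x)^{-\N(x)}\,\mathbb Q^m_u(d\N)=e^{-u\kappa_m(V)}.
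\end{equation}
For small $V$ this is \cite[(1.11)]{S12} after integrating out the exponential holding times. It extends to all $V\geq0$ by analyticity along rays.

Let $V^j_m$ be the uniform probability on $\{o_m\}\times\{1,\dots,j\}$. By dominated convergence, \eqref{gm} tends to $0$ as $|z|\to\infty$. Together with $1-a\le(1+a)^{-1}\le1$ for $a\ge0$, this gives
\begin{equation}\label{spread}
\epsilon_j:=\langle V^j_m,g^mV^j_m\rangle\xrightarrow[j\to\infty]{}0,\qquad t-t^2\epsilon_j\le\kappa_m(tV^j_m)\le t\quad(t\ge0).
\end{equation}

We now come to the main computation. Fix $s>0$ and $\theta\in\mathbb R_+^M$. Let $a(x)$ be either $1$ for all $x$, or $w_x$ for all $x$. These two choices will correspond to continuous and discrete time. For $x=(y,z)$ put
\[
Q^0(x)=\frac{sa(x)}{n^2},\qquad Q^1(x)=\frac{a(x)}n\sum_{j=1}^M\theta_j\one\{z=z_j\},
\]
and let $Q=Q^0+Q^1$, $g=(\cL+Q)^{-1}$, $h=g\nu$ and $f=gQ^0=1-gQ^1$.

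From now on, $V=(V_m)_{m\in\M}$ denotes a fixed finitely supported non-negative function on the windows of $\M$, and $\kappa(V)=(\kappa_m(V_m))_{m\in\M}$. The resolvent identity gives
\begin{equation}\label{FK}
\Psi_N(V):=\langle\nu,(\cL+Q+V)^{-1}Q^0\rangle=\Psi_N(0)-\langle h,[V;g]f\rangle,
\end{equation}
where $g,h,f$ are restricted to the support of $V$.

\begin{proposition}\label{key}
For $m,m'\in\M$, the quantities $\Psi_N(0)$, $h(x_m)$, $f(x_m)$ and $g(x_m,x_{m'})-\one_{\{m=m'\}}\sg_m$ are bounded. Suppose that along a subsequence they converge to $\Psi_0$, $h_m$, $f_m$ and $\Gamma_{m,m'}$. Then, for $x$ in window $m$ and $x'$ in window $m'$,
\begin{equation}\label{flat}
h(x)\to h_m,\qquad f(x)\to f_m,\qquad g(x,x')\to\one_{\{m=m'\}}g^m(x,x')+\Gamma_{m,m'}.
\end{equation}
The matrix $\Gamma$ is positive semidefinite, and for every $V$,
\[
\Psi_N(V)\to\Psi_0-\bigl\langle(h_m),[\kappa(V);\Gamma](f_m)\bigr\rangle.
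\]
\end{proposition}

\begin{proof}
First, a harmonic function $\phi$ of finite energy on $\G_m\times\Z$ is constant. Indeed, $\phi(\cdot,\cdot+1)-\phi$ is harmonic and square summable, so it vanishes by the maximum principle. Then every horizontal increment of $\phi$ is repeated at all heights, so it vanishes too.

Since $Q\ge s/n^2$, we have $0\le g(x,x')\le g(x',x')\le cg^*(x',x')$ and $0\le h\le1/\sqrt{2s}$. Also $f$ and $\Psi_N(0)$ lie in $[0,1]$. By Lemma \ref{mom}, the energies
\[
\D(g(\cdot,x'))\le g(x',x'),\qquad\D(h)\le\langle\nu,h\rangle,\qquad\D(1-f)\le\langle Q^1,1-f\rangle\le b_N\textstyle\sum_j\theta_j
\]
are bounded. In each window, $Q$ and $\nu$ tend to $0$ pointwise. Hence every subsequential pointwise limit of $h$, $f$ or $g(\cdot,x')-\one_{\{m=m'\}}g^m(\cdot,x')$ in window $m$ is harmonic. It has finite energy by Fatou's lemma and the bound $\D(g^m(\cdot,x'))\le g^m(x',x')$. So it is constant. Together with the symmetry of $g$, this proves \eqref{flat}.

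The limit kernel in \eqref{flat} is positive semidefinite. Testing it on linear combinations of the $V^j_m$ and letting $j\to\infty$ shows, by \eqref{spread}, that $\Gamma$ is positive semidefinite. Finally, pass to the limit in \eqref{FK} and apply \eqref{wood}, with $\Pi_{x,m}$ the indicator that $x$ lies in window $m$ and $\Sigma$ the direct sum of the $g^m$. Here $\Pi^T[V;\Sigma]\Pi$ is the diagonal matrix with entries $\kappa_m(V_m)$.
\end{proof}

\section{The local pictures are mixtures of interlacements}\label{secmix}

\begin{proof}[Proof of Theorem \ref{mix}]
By \eqref{m1}, the vectors in the theorem are tight. Choose a subsequence along which they converge for all rational $\alpha$. By \eqref{m1} again, they then converge for all $\alpha$, and the limit law is continuous in $\alpha$. By Lemma \ref{mom}, $\N_m=0$ for $m\notin\M$, and for these $m$ we take $U_m=0$. Let
\begin{equation}\label{J}
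J_N(\alpha;V,\theta)=E\Bigl[e^{-\sum_j\theta_jL^{z_j}_{\alpha n^2}/n}\prod_x(1+V(x)/w_x)^{-\N_{\alpha n^2}(x)}\Bigr],\qquad J=\lim_NJ_N.
\end{equation}

We first show that $J(\alpha;V,\theta)$ depends on $V$ only through $\kappa(V)$. Take $a(x)=w_x$ in Section \ref{green}. Expanding the resolvent along the jump chain gives
\[
\Psi_N(V)=\sum_{k\ge0}\frac s{n^2}\,E\Bigl[\prod_{i=0}^k\Bigl(1+\frac{(Q+V)(X_i)}{w_{X_i}}\Bigr)^{-1}\Bigr].
\]
Fix $K$ and let $k\le Kn^2$. Compare the product with $e^{-sk/n^2}$ times the random variable in \eqref{J} at $\alpha=k/n^2$. Their logarithms differ by
\[
O\Bigl(n^{-2}+n^{-2}\sum_jL^{z_j}_k+n^{-1}\sum_{x:V(x)>0}\N_k(x)\Bigr),
\]
which has expectation $O(1/n)$ by \eqref{m1}. The terms with $k>Kn^2$ contribute at most $e^{-sK}+o(1)$. Therefore
\[
\Psi_N(V)\to\int_0^\infty se^{-s\alpha}J(\alpha;V,\theta)\,d\alpha.
\]
By Proposition \ref{key}, this limit depends on $V$ only through $\kappa(V)$, for every $s$. As $J$ is continuous in $\alpha$, the same holds for $J$.

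Now fix $\alpha$. Given the limit $(\N_m,\Lambda_m)_m$, let $\ell_m(x)$ be the sum of $\N_m(x)$ exponential variables of rate $w_x$, all of them independent. Put $U^j_m=\langle V^j_m,\ell_m\rangle$. By \eqref{m1} and Fatou's lemma, $E[U^j_m]\le c\sqrt\alpha$. So $(U^j,\Lambda)$ converges in law to some $(U,\Lambda)$ along a subsequence of $j$.

Given $V$, by \eqref{spread} and continuity there are $t_{m,j}\to\kappa_m(V_m)$ with $\kappa_m(t_{m,j}V^j_m)=\kappa_m(V_m)$ for large $j$. Hence
\begin{equation}\label{rep}
J(\alpha;V,\theta)=E\bigl[e^{-\langle\theta,\Lambda\rangle-\sum_mt_{m,j}U^j_m}\bigr]\xrightarrow[j\to\infty]{}E\bigl[e^{-\langle\theta,\Lambda\rangle-\langle\kappa(V),U\rangle}\bigr].
\end{equation}
By \eqref{RI}, the right side is the Laplace functional of the mixture described in the theorem. These functionals determine the law.

By \eqref{spread}, every $\kappa\in\mathbb R_+^\M$ has the form $\kappa(V)$. For $\theta=0$ we have $f=1$ and $\Psi_0=1$. Thus the law of the levels is determined by
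\begin{equation}\label{levels}
\int_0^\infty se^{-s\alpha}E\bigl[e^{-\langle\kappa,U(\alpha)\rangle}\bigr]d\alpha=1-\bigl\langle(h_m),[\kappa;\Gamma]1\bigr\rangle,\qquad s>0,
\end{equation}
where $h_m$ and $\Gamma$ are the limits in Proposition \ref{key} for the kernel $g=(\cL+sw/n^2)^{-1}$.
\end{proof}

\section{Proof of the result in continuous time}\label{cont}

In this section we assume that
\begin{equation}\label{low}
n\sum_{k\ge1:\ \lambda_k\le K/n^2}\varphi_k(y_m)^2\to0\qquad\text{for all }K>0\text{ and }m\in\M.
\end{equation}
This is clear if $n^2\lambda_1\to\infty$. It also follows from (b), since the left side is at most $(K+1)\bar\sr(n^{-2})/n$.

\begin{proposition}\label{ct}
Under \eqref{low}, $\rho$ is positive semidefinite, and for all $t>0$, $\theta$ and $V$,
\[
E\Bigl[e^{-\sum_j\theta_j\sL^{z_j}_{tn^2}/n-\langle V,\ell_{tn^2}\rangle}\Bigr]\to E\Bigl[\exp\Bigl\{-\sum_{j=1}^M\theta_jL(v_j,t)-\sum_{m\in\M}([\kappa(V);\rho]1)_mL(v_m,t)\Bigr\}\Bigr].
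\]
\end{proposition}

\begin{proof}
Take $a=1$ in Section \ref{green}. By the Feynman--Kac formula, $\Psi_N(V)$ is the integral of the left side against $se^{-st}dt$. By \eqref{m2}, the left side is equicontinuous in $t$. So it suffices to identify the limit of $\Psi_N(V)$ for each $s$.

Now $Q$ depends only on the height. With $B=\Delta_\Z+Q$ we have
\[
g(x,x')=n^{-1}B^{-1}(z,z')+\sum_{k\ge1}\varphi_k(y)\varphi_k(y')(B+\lambda_k)^{-1}(z,z').
\]
Put $z_0=v_0=0$ and $\theta_0=0$. For $0\le i,j\le M$ let $\mathsf u^0_{i,j}=e^{-|v_i-v_j|\sqrt{2s}}/\sqrt{2s}$. By \eqref{F} and the resolvent identity, $n^{-1}B^{-1}(z_i,z_j)$ converges to the $(i,j)$ entry of $\mathsf u=\mathsf u^0-\mathsf u^0[\theta;\mathsf u^0]\mathsf u^0$. This entry depends on $(i,j)$ only through $(v_i,v_j)$, and it is unchanged if $z_i,z_j$ are shifted by constants. We obtain
\[
h_m=\mathsf u_{0,m},\qquad f_m=1-\sum_j\mathsf u_{m,j}\theta_j,\qquad\Psi_0=1-\sum_j\mathsf u_{0,j}\theta_j.
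\]

We claim that, for $x=x_m$ and $x'=x_{m'}$ with $m,m'\in\M$, the sum over $k\ge1$ above equals $\hat g(x_m,x_{m'})+o(1)$. The terms with $\lambda_k\le K/n^2$ contribute $o(1)$ to both expressions, by \eqref{low} and the Cauchy--Schwarz inequality, because both kernels on $\Z$ are at most $cn$.

For $\lambda>K/n^2$ put $B^*=\Delta_\Z+n^{-2}+\lambda$. Every $\phi\in\ell^2(\Z)$ satisfies $\phi(z)^2\le(2\lambda)^{-1/2}\langle\phi,B^*\phi\rangle$ and $\|\phi\|^2\le\lambda^{-1}\langle\phi,B^*\phi\rangle$. Hence the quadratic forms of $B+\lambda$ and $B^*$ agree up to a factor $1+O(K^{-1/2})$. For large $K$ the same holds for their inverses, whose entries therefore differ by at most $cK^{-1/2}F_0(\lambda+n^{-2})$. The total error from these terms is at most $cK^{-1/2}(\hat g(x_m,x_m)+\hat g(x_{m'},x_{m'}))$. Letting $K\to\infty$ proves the claim.

Thus $\Gamma_{m,m'}=\rho_{m,m'}+\mathsf u_{m,m'}$. The sum over $k\ge1$ is a positive semidefinite kernel, and by \eqref{flat} it converges to $\one_{\{m=m'\}}g^m+\rho_{m,m'}$. As for $\Gamma$, it follows that $\rho$ is positive semidefinite.

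Moreover, $\rho_{m,m'}=0$ if $v_m\ne v_{m'}$. Indeed, in \eqref{split} the terms with $\lambda_k\le K/n^2$ are negligible by \eqref{low}. For the others, $F_{z_m-z_{m'}}/F_0$ is at most $e^{-|v_m-v_{m'}|\sqrt{2K}}+o(1)$.

Let $\Pi_{m,v}=\one\{v_m=v\}$, where $m\in\M$ and $v$ runs through the distinct values of these $v_m$. On $\M$ we can write $\mathsf u=\Pi\tilde{\mathsf u}\Pi^T$, $(h_m)=\Pi\tilde h$ and $(f_m)=\Pi\tilde f$. By the block structure of $\rho$, the matrix $D=\Pi^T[\kappa(V);\rho]\Pi$ is diagonal, with entries
\[
D_v=\sum_{m\in\M:\,v_m=v}([\kappa(V);\rho]1)_m\ge0.
\]
Proposition \ref{key} and \eqref{wood} now give $\Psi_N(V)\to\Psi_0-\langle\tilde h,[D;\tilde{\mathsf u}]\tilde f\rangle$.

For each $v$ choose one $m(v)\in\M$ with $v_{m(v)}=v$. Apply \eqref{FK} to the walk $\sZ$ alone, with the potential $n^{-1}\sum_vD_v\one_{\{z_{m(v)}\}}$ in place of $V$. It shows that the limit just found is also the limit of
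\[
\int_0^\infty se^{-st}E\Bigl[\exp\Bigl\{-\frac1n\sum_j\theta_j\sL^{z_j}_{tn^2}-\frac1n\sum_vD_v\sL^{z_{m(v)}}_{tn^2}\Bigr\}\Bigr]dt.
\]
By the invariance principle for local times (\cite{R}, and \cite[Section 3]{W} for continuous time), $(\sL^{z_j}_{tn^2}/n)_j$ converges in law to $(L(v_j,t))_j$. This completes the proof.
\end{proof}

\section{Estimates on the jump process}\label{jump}

The passage between discrete and continuous time is governed by the functionals
\[
C_t=\frac1{n^2}\int_0^{tn^2}w_{\sX_u}\,du,\qquad A^z_t=\frac1n\int_0^{tn^2}w_{\sX_u}\one\{\sZ_u=z\}\,du,
\]
and by the condition
\begin{equation}\label{clock}
C_t\to bt\text{ in probability, for every }t>0.
\end{equation}

\begin{lemma}\label{trans}
Assume \eqref{clock}. Let $\alpha>0$ and $t=\alpha/b$, and let $\sigma$ be the time of jump number $\lfloor\alpha n^2\rfloor+1$. Then $L^{z_m}_{\alpha n^2}/n-A^{z_m}_t\to0$ in probability, and $P[\ell_\sigma(x)\ne\ell_{tn^2}(x)]\to0$ for every $x$ in a window.
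\end{lemma}

\begin{proof}
Put $T=tn^2$ and $z=z_m$. The compensated jump count $\eta_T-n^2C_t$ has mean zero and variance $b_NT$. The number of jumps made from height $z$ by time $T$, minus $nA^z_t$, has mean zero and variance $b_NE[\sL^z_T]=O(n)$. Hence $\eta_T/n^2\to\alpha$ and $L^z_{\eta_T}/n-A^z_t\to0$ in probability.

By \eqref{m1}, between the steps $(\alpha-\epsilon)n^2$ and $(\alpha+\epsilon)n^2$, the expected number of visits to $x$ and the expected increase of $L^z/n$ are $O(\sqrt\epsilon)$. Letting $\epsilon\to0$ gives both claims.
\end{proof}

\begin{lemma}\label{Hsuff}
If \textup{(H)} holds, then so does \eqref{clock}, and $A^{z_m}_t-b\sL^{z_m}_{tn^2}/n\to0$ in probability.
\end{lemma}

\begin{proof}
Write $1+w_y-b_N=b_N(f_1(y)+f_2(y))$, where $f_1=n\mu_N-1$ and $f_2=n(\pi_N-\mu_N)$. Since $E|f_2(\sY_u)|=\|\pi_N-\mu_N\|_1\to0$, the contribution of $f_2$ to both functionals vanishes in $L^1$.

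The covariance $k(u)=E[f_1(\sY_0)f_1(\sY_u)]$ is $n$ times the bracket in (H) at time $u$. It is non-negative and non-increasing, so $\int_0^Tk(u)(1+u)^{-1/2}du=o(n)$ for $T=tn^2$. Therefore
\begin{align*}
E\Bigl[\Bigl(\int_0^Tf_1(\sY_u)\,du\Bigr)^2\Bigr]&\le2T\int_0^Tk(u)\,du=o(n^4),\\
E\Bigl[\Bigl(\int_0^Tf_1(\sY_u)\one\{\sZ_u=z\}\,du\Bigr)^2\Bigr]&\le2\int_0^Tp_u(z)\,du\int_0^Tk(u)p_u(0)\,du=o(n^2).\qedhere
\end{align*}
\end{proof}

The converse needs only the local time of a single layer.

\begin{lemma}\label{Hnec}
Suppose that $z/n\to v$, where $z=z_1$, and that $L^z_{\alpha n^2}/n$ converges in law to $bL(v,\alpha/b)$ for every $\alpha>0$. Then \eqref{clock} and \textup{(H)} hold.
\end{lemma}

\begin{proof}
Fix $s>0$ with $2sbv^2<1$. Consider the operator $\mathcal A=\Delta+s(1+w_\cdot)/n^2$ on $G$. Let $\sigma_N$ be the spectral measure of $n^2\mathcal A$ at the unit vector $1/\sqrt n$. It is a probability on $(0,\infty)$ with mean $sb_N$.

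The kernel $g=(\cL+sw/n^2)^{-1}$ satisfies $g((y,0),(y',z))=F_z(\mathcal A)(y,y')$, and $\mathcal A1=s(1+w_\cdot)/n^2$. Computing $\frac sn\langle\nu,g(w\one_{G\times\{z\}})\rangle$ along the jump chain and spectrally, we get
\[
s\sum_{k\ge0}\frac s{n^2}\Bigl(1+\frac s{n^2}\Bigr)^{-k-2}\frac{E[L^z_k]}n=\langle1,\mathcal AF_z(\mathcal A)1\rangle=\int\frac\lambda nF_z(\lambda/n^2)\,\sigma_N(d\lambda).
\]
Put $\psi(\lambda)=\sqrt{\lambda/2}\,e^{-|v|\sqrt{2\lambda}}$. By Fatou's lemma and \eqref{BM}, the left side has lower limit at least $\psi(sb)$. By \eqref{F}, the last integrand is at most $\sqrt{\lambda/2}$ and converges locally uniformly to $\psi$. Hence every weak limit $\sigma_\infty$ of $\sigma_N$ has mean at most $sb$ and satisfies $\int\psi\,d\sigma_\infty\ge\psi(sb)$.

The function $\psi$ is increasing and strictly concave on $\{2\lambda v^2\le1\}$, and decreasing beyond. So its tangent at $sb$ has positive slope and lies strictly above $\psi$ at all other points. This forces $\sigma_\infty=\delta_{sb}$. By the Feynman--Kac formula,
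\[
E[e^{-sC_t}]=\int e^{-t\lambda}\sigma_N(d\lambda)\to e^{-sbt}.
\]
Since $E[C_t]=b_Nt\to bt$, strict convexity of the exponential gives \eqref{clock}.

Lemma \ref{trans} now shows that $A^z_t$ converges in law to $bL(v,t)$. Let $\mathbf e$ be an independent exponential time of rate $1$, and put $\phi(x)=E_x[\exp(-A^z_{\mathbf e})]$. Let $\bar\phi$ and $\operatorname{var}(\phi)$ be the mean and variance of $\phi(\cdot,z)$ under $\pi_N$, and set $\mu_N=\pi_N\phi(\cdot,z)/\bar\phi$. The Markov property gives
\[
1-\phi=b_N\bar\phi\;g^*(\mu_N\otimes\delta_z).
\]
Pairing this identity with $\nu$ gives $1-E[\exp(-A^z_{\mathbf e})]=b_N\bar\phi\,n^{-1}F_z(n^{-2})$. By \eqref{F} and \eqref{BM}, it follows that $\bar\phi\to(1+b/\sqrt2)^{-1}$. Pairing it with $\bar\phi\,\mu_N\otimes\delta_z$ and using \eqref{split} gives
\[
\operatorname{var}(\phi)+b_N\bar\phi^{\,2}\,\hat g(\mu_N)=\bar\phi\,\bigl(1-\bar\phi\,(1+b_Nn^{-1}F_0(n^{-2}))\bigr)\to0.
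\]
Both terms on the left are non-negative. Hence $\|\mu_N-\pi_N\|_1\to0$ and $\hat g(\mu_N)\to0$, which is (H).
\end{proof}

\section{Proof of the results in discrete time}\label{disc}

Assume (H) and \eqref{low}, along a subsequence as in \eqref{rho}. With $\sigma$ as in Lemma \ref{trans}, the holding times give
\[
E\bigl[e^{-\langle V,\ell_\sigma\rangle}\bigm|X\bigr]=\prod_x(1+V(x)/w_x)^{-\N_{\alpha n^2}(x)}.
\]
By Lemmas \ref{trans} and \ref{Hsuff}, $J_N(\alpha;V,\theta)$ therefore differs by $o(1)$ from the expectation in Proposition \ref{ct}, taken with $t=\alpha/b$ and with $b\theta$ in place of $\theta$. Hence
\begin{equation}\label{final}
J_N(\alpha;V,\theta)\to E\Bigl[\exp\Bigl\{-\sum_jb\theta_jL(v_j,\alpha/b)-\sum_{m\in\M}([\kappa(V);\rho]1)_mL(v_m,\alpha/b)\Bigr\}\Bigr].
\end{equation}

\begin{proof}[Proof of Theorem \ref{gap}]
Condition \eqref{low} is clear, and (H) holds by Lemma \ref{UI}. Compare \eqref{final} with \eqref{rep}, and recall that $\kappa(V)$ takes all values in $\mathbb R_+^\M$.
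\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{TR} gives the equivalence of (ii) and (iii), and Lemma \ref{UI} gives the last sentence of the theorem.

Assume (ii), and take any subsequence as in \eqref{rho}. By Lemma \ref{Tg}, all $\G_m\times\Z$ are transient, $\M=\{1,\dots,M\}$, and $\rho$ vanishes on the diagonal. Condition \eqref{low} follows from (b). So $\rho$ is positive semidefinite, and therefore $\rho=0$. Now \eqref{final} and \eqref{RI} give the asserted joint convergence of the visit counts and local times. The limit does not depend on the subsequence, and the vacant configurations are continuous functions of the visit counts. This proves (i).

Assume (i). By Lemma \ref{Hnec}, (H) and \eqref{clock} hold. A single vertex $(o_m,0)$ has capacity $1/\sg_m$, so (W) and Lemma \ref{trans} yield
\[
P[\mathsf H_{x_m}>tn^2]\to E[e^{-L(v_m,t)/\sg_m}],\qquad t>0.
\]
Integrating against $e^{-t}dt$ and using \eqref{BM}, we find
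\[
E[e^{-\mathsf H_{x_m}/n^2}]\to\frac{e^{-|v_m|\sqrt2}/\sqrt2}{\sg_m+1/\sqrt2}.
\]
By \eqref{hit}, \eqref{F} and \eqref{split}, this means that $\hat g(x_m,x_m)\to\sg_m<\infty$. Lemma \ref{Tg} gives (T).
\end{proof}

\begin{remark}
For general weights, (H) cannot be omitted. Start from the torus $(\Z/N\Z)^2$ with edge weights $1/2$. Add two vertices joined by an edge of weight $n$, and tie one of them to a vertex far from the $y_m$ by an edge of weight $n^{-3}$. Condition (R) persists, since $S_m$ does not decrease. With probability tending to $1$ the walk does not visit the new part in $\alpha n^2$ steps. But $\beta$ has increased by $2$, so (W) fails.
\end{remark}

\section{Examples}\label{ex}

In the first three subsections all edges have weight $1/2$. Assumptions \eqref{s1} and \eqref{s2} remain in force.

\subsection{Bases of superlinear volume growth}

\begin{theorem}\label{vol}
Let $\mathsf f:[1,\infty)\to[1,\infty)$ be non-decreasing, and put $\mathcal I=\int_1^\infty dr/\sqrt{r\mathsf f(r)}$.

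\textup{(1)} Suppose that $\mathcal I<\infty$, that the weights are uniformly integrable, and that
\begin{equation}\label{growth}
|B(y_m,r)|\ge c\,\mathsf f(r)\quad\text{for all $m$, $N$ and $r\geq1$ with }B(y_m,r)\ne G.
\end{equation}
Then \textup{(W)} holds.

\textup{(2)} Suppose that $\mathcal I=\infty$, that $\mathsf f(1)=1$, that $\mathsf f(r)/r$ is non-decreasing and that $\mathsf f(r)/r^2$ is non-increasing. Then there are bases of bounded degree with $M=1$, $\G_1=\Z^2$, $\lambda_1^{-1}\le cn^{3/2}$ and \eqref{growth}, for which \textup{(W)} fails.
\end{theorem}

Part (1) covers the boxes, Sierpinski graphs and trees of \cite{W}, at arbitrary points, without any heat kernel or eigenvalue estimate. Part (2) shows that the assumptions (A1)--(A5) of \cite{W} and transience of the limit do not suffice for (W).

\begin{proof}
(1) Each edge has resistance $2$. So $R(y_m,G\setminus A)\ge u$ implies $B(y_m,u/3)\subseteq A$. For $u\ge3$, either $S_m(u)=n$ or $S_m(u)\ge c\,\mathsf f(u/3)$, and (R) follows.

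(2) Choose $J=J_N$ so large that $\int_{N^2}^{2^J}du/\sqrt{u\mathsf f(u)}\ge N$. Take a path with vertices $0,\dots,2^J$. By single edges, attach a corner of a square box of $\Z^2$
\begin{itemize}
\item of side $2N+1$ to the vertex $0$,
\item of side $\lceil\sqrt{\mathsf f(2^j)}\rceil\le2^j$ to the vertex $2^j$, for $1\le j<J$,
\item of side $4^J$ to the vertex $2^J$.
\end{itemize}
Let $y_1$ be the center of the first box. Then $n\sim16^J$ and $\beta=2$. For $\phi$ with sum zero, $\|\phi\|^2\le n(\max\phi-\min\phi)^2\le2n\operatorname{diam}(G)\D(\phi)$. Since the diameter is $O(\sqrt n)$, we get $\lambda_1^{-1}\le cn^{3/2}$.

Condition \eqref{growth} is provided by the first box for $r\le20N$, by the box at $2^j\in(r/80,r/40]$ for $20N\le r\le20\cdot2^J$, and by the last box for larger $r$. For $N^2\le u\le2^J$, let $A$ be the component of $y_1$ after deleting the path vertex $\lceil u/2\rceil$. Then $R(y_1,G\setminus A)\ge u$ and $|A|\le c\,\mathsf f(u)$. For large $N$ the integral in (R) is thus at least $c'N-2$.
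\end{proof}

\subsection{Vertex-transitive bases}

\begin{theorem}\label{vt}
If the $G_N$ are vertex-transitive, with diameters $D=D_N$, then \textup{(W)} holds if and only if $D=o(n/\log n)$.
\end{theorem}

We need a lower bound on the volume of balls. The count of disjoint balls in its proof, and the exponent $\log_34$, come from Benjamini, Finucane and Tessera \cite{BFT}. Much finer growth estimates follow from structure theory, see \cite{TT}.

\begin{lemma}\label{ball}
In a finite connected vertex-transitive graph with $n$ vertices and diameter $D$, we have $|B(o,r)|\ge2^{-10}\min\{r^{\log_34},\,rn/D\}$ for $1\le r\le D$.
\end{lemma}

\begin{proof}
Let $n_j=|B(o,(3^j-1)/2)|$. Call $j$ \emph{slow} if $n_{j+1}<4n_j$ and $n_{j+2}<16n_j$. We first show that, if $j$ is slow and $l=3^j$, then
\begin{equation}\label{slow}
n\le256(1+D/l)\,n_j.
\end{equation}
We use repeatedly that balls of radius $(l-1)/2$ are disjoint when their centers are at distance at least $l$.

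For a geodesic $\gamma$ from $o$, of length $|\gamma|$, let $J(\gamma)=\lfloor|\gamma|/l\rfloor$ and $T(\gamma)=\{\gamma(il):0\le i\le J(\gamma)\}$. No vertex $p$ with $l<d(o,p)<(J(\gamma)-1)l$ is at distance exactly $l$ from $T(\gamma)$. Otherwise a nearest point $\gamma(il)$ would have $0<i<J(\gamma)$. The balls of radius $(l-1)/2$ around $p$, $\gamma(il)$ and $\gamma((i\pm1)l)$ would be disjoint and contained in $B(\gamma(il),(3l-1)/2)$, contradicting $n_{j+1}<4n_j$.

Choose geodesics $\gamma_1,\gamma_2,\dots$ from $o$, of length at least $2l$, for as long as possible. Here $\gamma_i$ is a longest one subject to $d(\gamma_i(2l),\gamma_k(2l))\ge l$ for all $k<i$. Since $n_{j+2}<16n_j$, fewer than $16$ are chosen.

Let $d(o,p)\ge2l$, let $\gamma$ be a geodesic from $o$ to $p$, and let $i$ be the first index with $d(\gamma(2l),\gamma_i(2l))<l$. Then $|\gamma|\le|\gamma_i|<(J(\gamma_i)+1)l$. The distance from $\gamma(t)$ to $T(\gamma_i)$ is less than $l$ at $t=2l$, changes by at most $1$ per step, and cannot equal $l$ while $2l\le t<(J(\gamma_i)-1)l$. Hence $p$ is within distance $3l$ of $T(\gamma_i)$. So the graph is covered by at most $16(1+D/l)$ balls of radius $3l$, each of size at most $n_{j+2}$. This proves \eqref{slow}.

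Now let $3^j\le r<3^{j+1}$. If no $i\le j$ is slow, we can advance from index $0$ in steps of one or two while keeping $n_i\ge4^i$. Then $|B(o,r)|\ge n_j\ge4^{j-1}\ge r^{\log_34}/16$. If some $i\le j$ is slow and $l=3^i$, then $n_i\ge nl/(512D)$ by \eqref{slow}. Along a geodesic from $o$, the ball $B(o,r)$ contains $\lfloor r/l\rfloor\ge r/(2l)$ disjoint balls of size $n_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vt}]
For large $N$ we have $w_y=\beta\ge1$ for all $y$, so (H) holds with $\mu_N=\pi_N$.

For sufficiency we use the spectral embedding of Lyons and Oveis Gharan \cite{LO}. Let $\mathsf P$ be the projection onto the eigenvalues of $\Delta$ in $(0,\lambda]$, and let $e_y=\mathsf P\one_y$. By transitivity, $\mu(\lambda):=\|e_y\|^2$ does not depend on $y$, and
\[
\sum_{y'}w_{y,y'}\|e_y-e_{y'}\|^2=\frac2n\operatorname{tr}(\Delta\mathsf P)\le2\lambda\mu(\lambda).
\]
Hence $\|e_y-e_{y'}\|\le2d(y,y')\sqrt{\lambda\mu(\lambda)}$. So $e_y(y')=\langle e_y,e_{y'}\rangle\ge\mu(\lambda)/2$ on $B(y,r)$, where $r=1/(4\sqrt\lambda)$. This gives $\mu(\lambda)\le4/|B(y,r)|$. It also gives $\mu(\lambda)=0$ if $r\ge D$, because $e_y$ has sum zero.

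With $a=\log_34>1$, Lemma \ref{ball} and the bound $\mu\le1$ yield $\mu(\lambda)\le c(\lambda^{a/2}+\lambda^{1/2}D/n)$. Therefore
\[
\bar q_t=\int_0^\infty te^{-\lambda t}\mu(\lambda)\,d\lambda\le c\Bigl(t^{-a/2}+\frac Dn\,t^{-1/2}\Bigr)e^{-t/(32D^2)}.
\]
The integral in (T) is at most $cK^{(1-a)/2}+c(D/n)\log(2D)$. So (T) holds if $D=o(n/\log n)$.

For necessity, suppose that $k:=n/D\le c\log n$ along a subsequence. Let $1\le r\le D/2$ be an integer. One of the disjoint sets
\[
A_i=\{p:|d(o,p)-(2i-1)r|<r\},\qquad1\le i\le\lfloor D/(2r)\rfloor,
\]
has at most $4kr$ vertices. The function $(1-|d(o,\cdot)-(2i-1)r|/r)_+$ vanishes outside this set, takes the value $1$, and has energy at most $4\beta k/r$. By transitivity, $S_m(r/(4\beta k))\le4kr$.

Taking $r=\lceil4\beta ku\rceil$, we get $S_m(u)\le32\beta k^2u$ for $1\le u\le u^*:=n/(16\beta k^2)$. The integral in (R) is then at least $(c'\log(u^*/K)-c)/k$. For every $K$, its lower limit along the subsequence is at least a positive constant that does not depend on $K$. So (R) fails.
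\end{proof}

\subsection{Thin tori}

The next example describes the transition in Theorem \ref{vt}. The limit graph is $\Z^3$ throughout.

\begin{theorem}
Let $M=1$ and $G_N=(\Z/k\Z)\times(\Z/N\Z)$, where $k=k_N\ge N$ and $(\log k)/N\to\gamma\in[0,\infty]$. If $\gamma<\infty$, the conclusion of Theorem \ref{gap} holds along the full sequence with $\M=\{1\}$ and $\rho=\gamma/\pi$. If $\gamma=\infty$, the limit window is empty.
\end{theorem}

\begin{proof}
We have $n^2\lambda_1\asymp N^2$. Let $\mathsf q^k_t=k^{-1}\sum_{j=1}^ke^{-t(1-\cos(2\pi j/k))}$ be the return probability on the $k$-cycle. Then $|\mathsf q^k_t-p_t(0)|\le c/k$ and $0\le\mathsf q^k_t-1/k\le ct^{-1/2}e^{-c't/k^2}$. Write
\[
\bar q_t=\mathsf q^k_t\,(\mathsf q^N_t-1/N)+N^{-1}(\mathsf q^k_t-1/k).
\]
The first term lies between $0$ and $c/t$. Since $p_t(0)^2=(2\pi t)^{-1}+O(t^{-2})$, we obtain for fixed $K$
\[
\int_K^\infty e^{-t/n^2}\bar q_tp_t(0)\,dt=O(K^{-1/2})+\frac1N\Bigl(\int_K^{k^2}\frac{dt}{2\pi t}+O(1)\Bigr).
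\]
As in the proof of Lemma \ref{Tg}, it follows that $\hat g(x_1,x_1)\to\sg_1+\gamma/\pi$.
\end{proof}

\subsection{All limits for regular bases}

\begin{theorem}\label{all}
Let $M=1$ and $w_y=\beta$ for all $y$ and $N$. For every limit in Theorem \ref{mix}, either $U_1\equiv0$, or there is a finite measure $\varpi$ on $[0,\infty]$ such that, for all $s,\kappa>0$,
\begin{equation}\label{list}
\begin{gathered}
\int_0^\infty se^{-s\alpha}E[e^{-\kappa U_1(b\alpha)}]\,d\alpha=1-\frac{e^{-|v_1|\sqrt{2s}}}{\sqrt{2s}}\,\frac\kappa{1+\kappa\Gamma(s)},\\
\Gamma(s)=\frac1{\sqrt{2s}}+\int\sqrt{\frac{\lambda+1}{\lambda+s}}\,\varpi(d\lambda).
\end{gathered}
\end{equation}
Conversely, every finite measure $\varpi$ on $[0,\infty]$ occurs, for weighted bases with $\beta=2$ and $\G_1=\Z^2$.
\end{theorem}

Statement (W) corresponds to $\varpi=0$, and Theorem \ref{gap} to $\varpi=\rho\delta_\infty$. In particular the gap assumption cannot be removed from Theorem \ref{gap}.

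\begin{proof}
We may assume $\M=\{1\}$. Apply \eqref{levels} with $s/b$ in place of $s$, so that $g=(\cL+s/n^2)^{-1}$. This gives the first line of \eqref{list}, with $\Gamma(s)=\lim_Ng(x_1,x_1)-\sg_1\ge0$.

The measures $\sum_{k\ge1}\varphi_k(y_1)^2F_0(\lambda_k+n^{-2})\delta_{n^2\lambda_k}$ on $[0,\infty]$ have bounded mass $\hat g(x_1,x_1)$. Write a weak limit as $\varpi+\sg_1\delta_\infty$. The ratio $F_0((\lambda+s)/n^2)/F_0((\lambda+1)/n^2)$ converges to $\sqrt{(\lambda+1)/(\lambda+s)}$ uniformly in $\lambda$, which gives the formula for $\Gamma$. Finally $\varpi(\{\infty\})=\lim_{s\to\infty}\Gamma(s)\ge0$, so $\varpi$ is non-negative.

For the converse we must find bases with $g(x_1,x_1)\to\sg_1+\Gamma(s)$ for all $s$. By weak density, monotonicity in $s$ and a diagonal argument, we may assume that $\varpi=\sum_{i=1}^Ia_i\delta_{\zeta_i}$, with $a_i>0$ and distinct $\zeta_i\in(0,\infty)$. Put
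\[
\mathsf R(s)=\frac1s+\sum_i\frac{a_i\sqrt{2(\zeta_i+1)}}{s+\zeta_i},\qquad\text{so that}\qquad\frac1\pi\int_0^\infty\mathsf R(s+\xi^2/2)\,d\xi=\Gamma(s).
\]
The rational function $s\mathsf R(s)$ increases between its poles, equals $1$ at $0$, and has a positive limit at infinity. It thus has $I$ simple negative zeros $-\tau_i$, and
\[
\frac1{s\mathsf R(s)}=p_0+\sum_{i=1}^I\frac{p_i\tau_i}{s+\tau_i},\qquad p_i>0,\quad\sum_{i=0}^Ip_i=1.
\]
Take two-dimensional square tori $T_0,\dots,T_I$ with edge weights $1/2$ and $|T_i|/n\to p_i$. For each $i\ge1$, pick an edge of $T_i$ and an edge of $T_0$, using different edges of $T_0$ for different $i$. Lower both weights by $p_i\tau_i/(2n)$, and match their endpoints by two new edges of weight $p_i\tau_i/(2n)$. All vertex weights remain $2$. Choose $y_1\in T_0$ at diverging distance from the modified edges.

A function of energy $O(1/n)$ oscillates by $O(n^{-1/4})$ on each torus. So \eqref{var} gives
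\[
\frac n{\sr(s/n^2)}\to sp_0+\sum_{i\ge1}p_i\min_{t}\bigl\{\tau_i(1-t)^2+st^2\bigr\}=\frac1{\mathsf R(s)}.
\]
Now split the integral
\[
g(x_1,x_1)=\frac1\pi\int_0^\pi\sr(s/n^2+1-\cos\xi)\,d\xi
\]
at $K/n$ and $1/K$, and let $N\to\infty$ and then $K\to\infty$. The first part tends to $\Gamma(s)$ by the last limit. The third part tends to $\sg_1$ by Lemma \ref{Tg}. The balls of $T_0$ give $S_1(u)\ge c(u^2\wedge n)$, so (a$'$) holds. By Lemma \ref{TR} so does (a), and the middle part tends to $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFT} I.~Benjamini, H.~Finucane and R.~Tessera. On the scaling limit of finite vertex transitive graphs with large diameter. arXiv:1203.5624.
\bibitem{BHT} N.~Berestycki, J.~Hermon and L.~Teyssier. On the universality of fluctuations for the cover time. arXiv:2202.02255.
\bibitem{DDMP} A.~Dembo, J.~Ding, J.~Miller and Y.~Peres. Cut-off for lamplighter chains on tori: dimension interpolation and phase transition. arXiv:1312.4522.
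\bibitem{D} S.~Dereich. Traces left by random walks on large random graphs: local limits. arXiv:2403.14787.
\bibitem{LLW} X.~Li, Y.~Liu and Y.~Wang. Sharp asymptotics of disconnection time of large cylinders by simple and biased random walks. arXiv:2409.17900.
\bibitem{LO} R.~Lyons and S.~Oveis Gharan. Sharp bounds on random walk eigenvalues via spectral embedding. \emph{Int. Math. Res. Not.} (2018).
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{R} P.~R\'ev\'esz. Local time and invariance. In \emph{Analytical Methods in Probability Theory}, Lecture Notes in Math. 861, Springer, 1981.
\bibitem{S09} A.-S.~Sznitman. Random walks on discrete cylinders and random interlacements. \emph{Probab. Theory Related Fields} 145 (2009), 143--174.
\bibitem{S09b} A.-S.~Sznitman. On the domination of a random walk on a discrete cylinder by random interlacements. \emph{Electron. J. Probab.} 14 (2009), 1670--1704.
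\bibitem{S10} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.
\bibitem{S12} A.-S.~Sznitman. An isomorphism theorem for random interlacements. \emph{Electron. Commun. Probab.} 17 (2012). arXiv:1111.4818.
\bibitem{T} A.~Teixeira. Interlacement percolation on transient weighted graphs. \emph{Electron. J. Probab.} 14 (2009). arXiv:0907.0316.
\bibitem{TT} R.~Tessera and M.~Tointon. Sharp relations between volume growth, isoperimetry and escape probability in vertex-transitive graphs. arXiv:2001.01467.
\bibitem{W} D.~Windisch. Random walks on discrete cylinders with large bases and random interlacements. \emph{Ann. Probab.} 38 (2010), 841--895. arXiv:0907.1627.
\end{thebibliography}

\end{document}
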